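\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\tilde{\rho}}
\newcommand{\tp}{\tilde{p}}
\newtheorem{result}{Result}

\begin{document}
\begin{center}
{\Large\bf Exact and stable unification of the early and late time universe
within $f(T,\cT)$ gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the reconstruction problem of $f(T,\cT)$ gravity, $T$ being the torsion scalar and $\cT$ the trace of the energy-momentum tensor, for a flat universe filled with one conserved barotropic fluid. For an arbitrary expanding scale factor we find all the Lagrangians that admit it as an exact solution, with no ansatz and no asymptotic expansion. We do this both for the standard field equations and for those that follow from a fluid action. With the standard equations, every expansion that ends in acceleration can be made linearly stable, but an inequality valid for all $f$ prevents a stable slow-roll inflation from isotropising the universe. With the fluid action, the same inequality binds the models $f_1(T)+f_2(\cT)$. Non-separable models escape it: they realise every expanding history, with any prescribed subluminal sound speed, without ghost or gradient instability and with decaying anisotropy. We give one elementary Lagrangian that passes through the inflation, radiation, matter and dark energy phases, is linearly stable throughout, and reduces to $T-2\Lambda$ at low density.
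\end{abstract}

\section{Introduction}

The expansion of the universe is accelerating today, and it very probably did so before the radiation era as well. One may attribute these two phases to new fluids or to a change of the gravitational action. In the teleparallel description, the simplest change replaces the torsion scalar $T$ by a function $f(T)$. This can produce inflation without an inflaton \cite{FF} and histories joining the two accelerated phases \cite{HA,Awad}. Harko, Lobo, Otalora and Saridakis \cite{Harko} let the Lagrangian depend also on the trace $\cT$.

Reconstruction in this theory has so far proceeded case by case. Nassur, Houndjo, Kpadonou, Rodrigues and Tossa \cite{Nassur}, whose work is our starting point, applied the auxiliary field method \cite{NO} to two scale factors. They obtained approximate Lagrangians, different at early and at late times. Particular epochs and the $\Lambda$CDM history are treated in \cite{MM,Junior}, and power-law, de Sitter and hybrid expansions in \cite{Ghorui}. S\'aez-G\'omez et al.\ \cite{SG} solved the condition of matter conservation for the forms $f_1(T)+f_2(\cT)$ and $Tg(\cT)$, and left the general case unsolved. Scalar perturbations were studied with a diagonal tetrad in \cite{Harko}, where stability is checked numerically model by model. Farrugia and Said \cite{FS} included the Lorentz modes and obtained the sub-horizon growth of dust. To our knowledge, neither the full set of Lagrangians for a general history nor the set of histories that can be stable has been determined.

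Our goal is to answer these two questions. We expand the Lagrangian around the desired solution, so that the background fixes the lowest coefficients and the next one governs the fluctuations. This idea is borrowed from the effective theory of cosmological perturbations and from k-essence reconstruction \cite{Crem,MN}. We handle the Lorentz modes along the lines of \cite{IO,GK,GO}. Since the usual way of varying the trace of a fluid has been criticised in $f(R,\cT)$ gravity \cite{HHS,Boehmer}, we treat the standard equations and the variational ones side by side.

Section 2 contains the field equations and their linear perturbations. Section 3 gives the general reconstruction (Result 1) and a stable choice for the standard equations (Result 2). Section 4 derives the obstruction that concerns inflation (Result 3). Section 5 removes it within the variational formulation (Result 4) and presents the explicit model (Result 5). We conclude in Section 6.

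\section{Generality}

We use the signature $(+,-,-,-)$, units with $16\pi G=1$, and the action
\begin{equation}
S=\int d^4x\,e\,[f(T,\cT)+\mathcal{L}_m].
\end{equation}
All functions are smooth. The matter is one perfect fluid whose pressure $p(\rho)$, defined for $\rho>0$, tends to zero with $\rho$ and satisfies
\begin{equation}\label{eos}
0\le p_\rho<1,\qquad \cT_\rho=1-3p_\rho\neq0 .
\end{equation}
Subscripts denote derivatives. This covers $p=\omega\rho$ with $0\le\omega<1$, $\omega\ne1/3$, as well as dust and radiation moving together.

Put $F=f_T$ and $P=f_{\cT}$. In terms of the Einstein tensor and of the superpotential $S_\mu{}^{\nu\lambda}$, the field equations are
\begin{gather}
2FG_\mu{}^\nu+4S_\mu{}^{\nu\lambda}\partial_\lambda F=h\,u_\mu u^\nu-\tp\,\delta_\mu^\nu,\label{field}\\
\tr=\rho+TF-f+2\sigma(\rho+p)P,\qquad \tp=h-\tr .\label{rhot}
\end{gather}
The left side of (\ref{field}) is the variation of $\int eFT$ at fixed $F$. The right side depends on how the trace is varied.
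\begin{itemize}
\item The \emph{standard equations} have
\begin{equation}\label{hA}
h=(\rho+p)(1+2\sigma P),
\end{equation}
with $\sigma=1$ in \cite{Harko,Nassur} and $\sigma=-1$ in \cite{SG,FS}. We allow both signs.
\item The \emph{variational equations} use Brown's fluid action \cite{Brown}, in which $\rho$ and $\cT$ are functions of the particle density $n$, with $n\rho_n=\rho+p$. Once $eFT$ is split off, what remains varies as a fluid of energy density $\rho+TF-f$ and enthalpy $n\,\partial_n(\rho-f)$. Thus
\begin{equation}\label{hB}
\sigma=0,\qquad h=(\rho+p)(1-\cT_\rho P).
\end{equation}
\end{itemize}
Whenever the left side of (\ref{field}) is symmetric, the diffeomorphism invariance of $\int eFT$ makes its divergence equal to $T\partial_\mu F$. In both cases, therefore,
\begin{equation}\label{bianchi}
\nabla_\nu\left(h\,u_\mu u^\nu-\tp\,\delta_\mu^\nu\right)=T\,\partial_\mu F .
\end{equation}

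For the tetrad $\mathrm{diag}(1,a,a,a)$ one has $G_0{}^0=3H^2$, $S_j{}^{0i}=-H\delta^i_j$ and $T=-E$, where $E\equiv6H^2$. The Friedmann equations are
\begin{equation}\label{fried}
EF=\tr,\qquad -4\frac{d}{dt}(HF)=h .
\end{equation}
By a \emph{history} we mean a scale factor with $H>0$ on an interval $(t_-,t_+)$, finite or not, together with a positive solution of
\begin{equation}\label{cons}
\dot\rho+3H(\rho+p)=0 .
\end{equation}
With the standard equations, (\ref{cons}) is an extra requirement on the background, as in \cite{Nassur,SG}. With the variational ones it is the conservation of particle number. A prime will denote $d/d\ln a$, and we define
\begin{equation}\label{beta}
\epsilon=-\frac{H'}{H},\qquad \beta=\frac{h}{4FH^2}=\epsilon-\frac{F'}{F}.
\end{equation}

\subsection*{$\bullet$ Linear perturbations}

Suppose that $f_{TT}\ne0$ along the history. We may then use $(F,\rho)$ as variables instead of $(T,\cT)$. From now on, $\rho$-derivatives of $T,h,\tr,\tp$ are taken at fixed $F$. We have
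\begin{equation}\label{leg}
d(TF-f)=T\,dF-P\,d\cT,\qquad
M\equiv\left.\frac{\partial P}{\partial\cT}\right|_F=f_{\cT\cT}-\frac{f_{T\cT}^2}{f_{TT}} .
\end{equation}

For scalar modes of wave number $k\ne0$ we take the spatially flat gauge,
\[
ds^2=(1+2A)dt^2-2\partial_iB\,dt\,dx^i-a^2d\mathbf{x}^2,\qquad u_i=\partial_iv .
\]
Let $\hat n$ be the unit normal to the slices. The tetrad contains a boost $\chi$, which does not appear in the metric:
\[
e_0=\hat n+a^{-2}\partial_i\chi\,\partial_i,\qquad e_i=a^{-1}(\partial_i+\partial_i\chi\,\hat n).
\]
The contorsion is $K^{\mu\nu}{}_\lambda=\eta^{ab}e_a{}^\mu\nabla_\lambda e_b{}^\nu$, and
$2S_\lambda{}^{\mu\nu}=K^{\mu\nu}{}_\lambda+\delta^\mu_\lambda K^{\nu\alpha}{}_\alpha-\delta^\nu_\lambda K^{\mu\alpha}{}_\alpha$.

The antisymmetric $0i$ part of (\ref{field}) reads $S^{0i0}\dot F=Ha^{-2}\partial_i\delta F$. Now $S^{0i0}$ is proportional to a trace of the purely spatial projection of $K$. This projection vanishes at first order, because the slices are flat and the contribution of $\chi$ always carries a factor $\hat n$. Hence
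\begin{equation}\label{dF}
\delta F=0,\qquad \delta T=T_\rho\,\delta\rho,\qquad \delta\tp=c_s^2\,\delta\tr,\qquad c_s^2\equiv\frac{\tp_\rho}{\tr_\rho}.
\end{equation}
To first order $T=k^i{}_jk^j{}_i-(k^i{}_i)^2$, with $k^i{}_j=(1-A)H\delta^i_j+a^{-2}\partial_i\partial_j(\chi-B)$. This gives $\delta T=4H[3HA+a^{-2}\nabla^2(B-\chi)]$, so the second relation in (\ref{dF}) only determines $\chi$.

Because $\delta F=0$, the components $\nu=0$ of (\ref{field}) have the same form as in General Relativity:
\begin{equation}\label{constr}
-4FH\left(3HA+a^{-2}\nabla^2B\right)=\delta\tr,\qquad 4FHA=hv .
\end{equation}
The space and time components of (\ref{bianchi}) are
\begin{align}
a^{-3}\partial_t(a^3hv)-hA&=\delta\tp,\label{euler}\\
\partial_t\delta\tr+3H(\delta\tr+\delta\tp)-ha^{-2}\nabla^2(v+B)&=\dot F\,\delta T .\label{energy}
\end{align}
The spatial components of (\ref{field}) add nothing. Indeed, the difference of its two sides is now symmetric, purely spatial and divergence-free, and a scalar mode with these properties vanishes when $H$ and $k$ are non-zero.

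Let $\Delta=\delta\tr/h$ and $\kappa=k/(aH)$. Eliminating $v$ and $B$ with (\ref{constr}), we obtain a system valid on all scales,
\begin{gather}
A'=(2\beta-3)A+\beta c_s^2\Delta,\qquad
\Delta'=-\Big(3+\frac{\kappa^2}{\beta}\Big)A-(\beta+\Gamma)\Delta,\label{system}\\
\Gamma\equiv\frac{h'}{h}+3(1+c_s^2)-\frac{F'T_\rho}{\tr_\rho}.\label{Gamma}
\end{gather}
At large $k$ it describes one mode with squared frequency $c_s^2k^2/a^2$, so $c_s$ is the speed of sound.

For a transverse traceless perturbation $\gamma_{ij}$ of the spatial metric, $\delta F=0$ and $\delta S_j{}^{i0}=-\dot\gamma_{ij}/4$. Then
\begin{equation}\label{tensor}
\partial_t(a^3F\dot\gamma_{ij})+aFk^2\gamma_{ij}=0 .
\end{equation}
In the vector sector $\delta F=0$ again, (\ref{bianchi}) gives $a^3hu_i=\mathrm{const}$, and the left side of (\ref{field}) is that of $f(T)$ gravity. There the vector and the remaining Lorentz modes do not propagate at linear order \cite{IO,GK}.

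Accordingly, we call a solution \emph{stable} if at all times
\begin{equation}\label{stable}
f_{TT}\neq0,\qquad F>0,\qquad h>0,\qquad \tr_\rho>0,\qquad 0\le c_s^2\le1 .
\end{equation}
The second and third conditions give the gravitons a positive kinetic term and the fluid a positive inertia. The fourth keeps $\delta\rho=\delta\tr/\tr_\rho$ finite, with the sign it has in General Relativity. The last excludes gradient instability and superluminal sound. Ordinary Jeans growth is allowed.

The restriction to $H>0$ costs nothing for a universe that is expanding at its latest times. By (\ref{fried}) and (\ref{stable}), $HF$ decreases. So if $H$ is positive at one instant, it was positive at all earlier ones, and a stable solution cannot bounce.

\section{Unification of all the phases by a single Lagrangian}

Fix a history. By (\ref{eos}) and (\ref{cons}), $\dot\cT$ never vanishes. The trace is thus a global clock, and $a,\rho,p,H,E$ become functions of $\cT$, whether or not $H$ is monotonic. In the $(T,\cT)$ plane the history is the curve $T=-E(\cT)$. By Taylor's formula with integral remainder, every $f$ on the strip swept out by $\cT$ can be written
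\[
f=f_0(\cT)+F(\cT)(T+E)+\tfrac12Z(T,\cT)(T+E)^2 .
\]
In this and similar formulas $F$ and $P$ stand for the values of $f_T$ and $f_\cT$ on the curve. There we also have $f_{TT}=Z$.

The first equation (\ref{fried}) is equivalent to
\begin{equation}\label{f0}
f_0=\rho+2\sigma(\rho+p)P-2EF .
\end{equation}
The chain rule gives $f_\cT\dot\cT=\dot f_0+F\dot E$. Since $2E\dot F+F\dot E=12H\,d(HF)/dt$, this becomes
\begin{equation}\label{chain}
f_\cT\,\dot\cT=\dot\rho+2\sigma\frac{d}{dt}[(\rho+p)P]-12H\frac{d}{dt}(HF).
\end{equation}
It remains to impose the second equation (\ref{fried}), and two cases arise.
\begin{itemize}
\item For the variational equations, (\ref{chain}) divided by $3H$ is that equation, by (\ref{hB}) and (\ref{cons}). So $F$ is arbitrary.
\item For the standard equations, inserting it in (\ref{chain}) gives
\begin{equation}\label{Pode}
2\sigma\left[(\rho+p)\dot P+\dot pP\right]=P\,\dot\cT .
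\end{equation}
Using $\dot\rho/(\rho+p)=-3H$, we integrate (\ref{Pode}) and then (\ref{fried}):
\begin{equation}\label{PF}
P=\frac{P_0\,a^{-3(1+2\sigma)}}{(\rho+p)^{1+3\sigma/2}},\qquad
F=\frac1H\left[C-\frac14\int^t(\rho+p)(1+2\sigma P)\,dt\right].
\end{equation}
Conversely, define $f_0$ by (\ref{f0}) with these two functions. The right side of (\ref{chain}) then equals $P\dot\cT$. Hence $f_\cT=P$ on the curve, and both equations (\ref{fried}) hold.
\end{itemize}
We have proved the following.

\begin{result}
A Lagrangian admits a given history as an exact solution if and only if
\begin{equation}\label{general}
f(T,\cT)=\rho+2\sigma(\rho+p)P+F\,(T-E)+\tfrac12Z(T,\cT)\,(T+E)^2,
\end{equation}
where $\rho,p,E,F,P$ are expressed through $\cT$ and $Z$ is arbitrary. For the standard equations, $P$ and $F$ are given by (\ref{PF}), with two free constants $P_0$ and $C$. For the variational equations, $\sigma=0$ and $F$ is arbitrary.
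\end{result}

For $\sigma=-1$ and $p=\omega\rho$, the first formula (\ref{PF}) is the power law met in \cite{SG} for two special forms of $f$. For $\sigma=1$ it gives $P\propto a^{3(5\omega-1)/2}$. The choice $P=-1/2$ made in Sections 3 and 4 of \cite{Nassur} is therefore compatible with (\ref{cons}) only when $\omega=1/5$.

\subsection*{$\bullet$ A stable choice for the standard equations}

The function $Z$ does not affect the background, and we now use it to obtain stability. Assume that $\int^{t_+}(\rho+p)\,dt$ converges, and take
\begin{equation}\label{FA}
P_0=0,\qquad F=\frac1H\left[C+\frac14\int_t^{t_+}(\rho+p)\,dt\right],\qquad C\ge0 .
\end{equation}
Then $F>0$ and $h=\rho+p>0$. Along the curve,
\[
\dot F=Z\dot T+f_{T\cT}\dot\cT,\qquad 0=\dot P=f_{T\cT}\dot T+f_{\cT\cT}\dot\cT,
\]
which yields $M\dot\cT^2=\dot F\dot T-\dot F^2/Z$. From (\ref{rhot}), (\ref{hA}) and (\ref{leg}) we get
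\[
\tp_\rho=p_\rho,\qquad
\tr_\rho=1+\theta\Big(\dot F\dot T-\frac{\dot F^2}{Z}\Big),\qquad
\theta\equiv\frac{2\sigma(\rho+p)\cT_\rho}{\dot\cT^2}\ne0 .
\]
We choose the smooth, nowhere vanishing function of $\cT$
\begin{equation}\label{ZA}
Z=-\frac{4(1-p_\rho)}{\theta\,(\dot T^2+H^6)} .
\end{equation}
Completing the square gives
\[
\tr_\rho=p_\rho+\frac{\big[\theta\dot F\dot T+2(1-p_\rho)\big]^2+\theta^2\dot F^2H^6}{4(1-p_\rho)} .
\]
The two squares cannot vanish together. Hence $\tr_\rho>p_\rho\ge0$ and $0\le c_s^2<1$.

\begin{result}
Every history with $\int^{t_+}(\rho+p)\,dt<\infty$ is an exact and stable solution of the standard equations, for the Lagrangian (\ref{general}) with (\ref{FA}) and (\ref{ZA}).
\end{result}

Since $a^3(\rho+p)$ does not increase, the hypothesis holds if $t_+$ is finite or if $\int^\infty a^{-3}dt$ converges. In particular it holds for every history that ends in acceleration.

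As an example, take $p=\omega\rho$ and the scale factor $a=a_0e^{g_0t}t^{g_1}$ of \cite{Nassur}, with $g_0,g_1>0$. Let $\ell=3(1+\omega)$ and $\rho=\rho_0(a/a_0)^{-\ell}$. Then $H=g_0+g_1/t$ and
\begin{align*}
t(\cT)&=\frac{g_1}{g_0}\,W\!\left(\frac{g_0}{g_1}\Big[\frac{\cT}{(1-3\omega)\rho_0}\Big]^{-1/(\ell g_1)}\right),\\
HF&=C+\frac{\ell\rho_0}{12}\,(\ell g_0)^{\ell g_1-1}\int_{\ell g_0t}^\infty y^{-\ell g_1}e^{-y}\,dy,
\end{align*}
where $W$ is the Lambert function. This defines one Lagrangian, exact and stable for $0<t<\infty$. The second scale factor of \cite{Nassur} is covered in the same way wherever it is expanding, without the adiabatic approximation.

\section{Transition between the inflationary and the decelerated phases}

Reproducing an inflationary scale factor is not enough, since inflation should also erase anisotropy. A small homogeneous anisotropy is a mode $k=0$ of (\ref{tensor}). Its shear per Hubble rate, $\Sigma=|\dot\gamma_{ij}|/H$, obeys
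\begin{equation}\label{shear}
\Sigma\propto\frac1{a^3HF},\qquad \frac{\Sigma'}{\Sigma}=\beta-3 .
\end{equation}
Consider a stable history in one of the following two situations.
\begin{itemize}
\item The equations are the standard ones and $f$ is arbitrary. Then $\tp=p+f-TF$, and (\ref{leg}) gives $d\tp/dt=\tp_\rho\dot\rho-T\dot F$. By (\ref{bianchi}), $d\tr/dt=-3Hh+T\dot F$. Adding the two,
\[
\dot h+3Hh=c_s^2\,\tr_\rho\,\dot\rho\le0 .
\]
\item The equations are variational and $f=f_1(T)+f_2(\cT)$. Then $h$ depends on $\rho$ alone, and $\tr_\rho=h/(\rho+p)$ by (\ref{hB}) and (\ref{leg}). Since $h_\rho=(1+c_s^2)\tr_\rho$,
\[
\dot h+3Hh=-3Hc_s^2h\le0 .
\]
\end{itemize}
In both situations $a^3h$ does not increase. Take two instants $t_i<t_e$ separated by $N$ e-folds, and let $H_m$ be the maximum of $H$ between them. Integrating $(HF)'=-h/(4H)$ and using $H_eF_e>0$, we find
\[
H_iF_i>\frac{h_e}{4H_m}\int_0^Ne^{3y}\,dy=H_eF_e\,\frac{\beta_eH_e}{3H_m}\left(e^{3N}-1\right).
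\]
Together with (\ref{shear}), this proves the following.

\begin{result}
Every stable history of the standard equations, for any $f$, satisfies
\begin{equation}\label{nogo}
\frac{\Sigma_e}{\Sigma_i}=e^{-3N}\,\frac{H_iF_i}{H_eF_e}>\frac{\beta_eH_e}{3H_m}\left(1-e^{-3N}\right).
\end{equation}
So does every stable history of the variational equations with $f=f_1(T)+f_2(\cT)$.
\end{result}

To see what this means, place $t_i$ in the inflationary phase. Place $t_e$ in the decelerated phase that follows, once $F$ has settled, so that $\beta_e\simeq\epsilon_e>1$. In General Relativity one would have $\Sigma_e/\Sigma_i=e^{-3N}H_i/H_e$. Here the anisotropy is reduced at best by a factor of order $H_e/H_m$, however long inflation lasts. Moreover, if $H$ changes only moderately, the effective Newton constant, which is proportional to $1/F$, must grow by a factor of order $e^{3N}$ or more. With conserved matter, a satisfactory slow-roll phase thus requires both the variational equations and $f_{T\cT}\ne0$.

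\section{Second approach: the variational fluid}

For the variational equations, (\ref{hB}) and (\ref{leg}) give $\partial\tr/\partial F=T$ and $h=(\rho+p)\tr_\rho$. Hence $\partial h/\partial F=(\rho+p)T_\rho$, and the conditions $h>0$ and $\tr_\rho>0$ coincide. Differentiating $h$ and $T$ along the history, we get
\begin{equation}\label{hT}
h'=-3(1+c_s^2)h+(\rho+p)T_\rho F',\qquad T'=\frac{F'}{Z}-3(\rho+p)T_\rho .
\end{equation}

The first relation says that $\Gamma=0$. Also $\Delta=\delta n/n$. In Brown's action, $\Delta$ is the momentum conjugate to the perturbed velocity potential $q=a^3hv$, and (\ref{system}) are the Hamilton equations of
\begin{equation}\label{ham}
\mathcal{H}=\frac12a^3hc_s^2\Delta^2+\beta Hq\Delta+\frac{k^2/a^2+3\beta H^2}{2a^3h}\,q^2 .
\end{equation}
This identifies $h>0$ as the no-ghost condition. At long wavelengths, eliminating $A$ from (\ref{system}) leaves
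\begin{equation}\label{long}
\Delta''+(3-\beta)\Delta'+m^2\Delta=0,\qquad m^2\equiv\beta'+\beta\,(3+3c_s^2-2\beta).
\end{equation}

Next we eliminate $T_\rho$ from (\ref{hT}), which gives
\[
F'^2/Z=F'T'+3\left[h'+3(1+c_s^2)h\right].
\]
We substitute $T'=2\epsilon E$, $F'=(\epsilon-\beta)F$, $h=\frac23EF\beta$ and $h'/h=\beta'/\beta-\beta-\epsilon$. The right side becomes $2EF[m^2+(\epsilon-\beta)^2]$, and so
\begin{equation}\label{key}
\beta'+\beta\,(3+3c_s^2-2\beta)=(\epsilon-\beta)^2\left(\frac{F}{2EZ}-1\right).
\end{equation}
This identity determines the sound speed from the two free functions $F$ and $Z$ of Result 1.

\subsection*{$\bullet$ Arbitrary history and arbitrary sound speed}

Let a history and a function $0\le c^2(t)<1$ be given. Put $\lambda=1/(3+3\epsilon^2)$ and consider the Riccati equation
\begin{equation}\label{riccati}
\beta'=\beta\,(2\beta-3-3c^2)+\lambda\,(\epsilon-\beta)^2 .
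\end{equation}
At $\beta=1$ its right side is at most $-1/3$, because $(\epsilon-1)^2\le2+2\epsilon^2$. At $\beta=3$ it is at least $9(1-c^2)>0$. Therefore a solution followed backwards in time cannot leave $[1,3]$.

Take times $t_j\to t_+$ and the solutions with $\beta(t_j)=2$. They exist on $(t_-,t_j]$ and lie in $[1,3]$, and by (\ref{riccati}) their derivatives are uniformly bounded on compact intervals. By the Arzel\`a--Ascoli theorem, a subsequence converges to a solution on the whole of $(t_-,t_+)$ with values in $[1,3]$. This solution cannot touch $1$ or $3$, since its derivative would not vanish there. With it we set
\begin{equation}\label{FZ}
F=\frac{C}{H}\exp\Big(-\int\beta\,d\ln a\Big),\qquad Z=\frac{F}{2E(1+\lambda)},\qquad C>0 .
\end{equation}
Then (\ref{beta}) holds, and $F$, $Z$ and $h$ are positive. Comparing (\ref{key}) with (\ref{riccati}) gives $c_s^2=c^2$ and $m^2=\lambda(\epsilon-\beta)^2\ge0$. Finally $\beta<3$, so $\Sigma$ decreases by (\ref{shear}).

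\begin{result}
For every history and every function $0\le c^2(t)<1$, the Lagrangian (\ref{general}) with (\ref{FZ}) has that history as an exact and stable solution of the variational equations, with $c_s^2=c^2$. The anisotropy $\Sigma$ decreases at all times, and the long-wavelength equation (\ref{long}) has positive friction and non-negative squared mass.
\end{result}

No sign of $\dot H$ is assumed, so phantom phases are included. In view of the end of Section 2, a scale factor that is expanding at its latest times has a stable realisation \emph{if and only if} $H>0$ throughout.

\subsection*{$\bullet$ An elementary Lagrangian from inflation to dark energy}

In (\ref{FZ}), $F$ need not approach a constant at low density. We can arrange this too, and in closed form, when the desired Friedmann law $6H^2=E(\rho)$ has $E_\rho>0$ and $E_{\rho\rho}\le0$. Choose constants $E_*>0$ and $0<s_0<1$, and define
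\begin{equation}\label{Fs}
F=\Big(1+\frac{E}{E_*}\Big)^{-s_0/2},\qquad s=\frac{s_0E}{E+E_*},\qquad \xi=-\frac{EE_{\rho\rho}}{E_\rho^2}\ge0 .
\end{equation}
From (\ref{cons}) and (\ref{beta}) we have
\begin{gather*}
\epsilon=\frac{3(\rho+p)E_\rho}{2E}>0,\qquad \beta=(1-s)\epsilon>0,\\
\frac{\epsilon'}{\epsilon}=2\epsilon(1+\xi)-3(1+p_\rho),\qquad s'=-2\epsilon s\Big(1-\frac{s}{s_0}\Big).
\end{gather*}
We require the fluid to keep its own sound speed, $c_s^2=p_\rho$. Then
\[
m^2=2\epsilon^2\left[(1-s)(\xi+s)+s(1-s/s_0)\right]>0,
\]
and (\ref{key}) holds precisely for the Lagrangian
\begin{equation}\label{model}
f=\rho+F\,(T-E)+\frac{F}{4E}\,
\frac{s^2\,(T+E)^2}{s^2+2(1-s)(\xi+s)+2s(1-s/s_0)} .
\end{equation}
All the conditions (\ref{stable}) are thus satisfied. The last denominator is at least $s$, so that $0<Z\le s_0/(2E_*)$.

We now take dust and radiation moving together, for which $\cT$ is the density of the dust:
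\begin{equation}\label{mix}
\rho=\cT+b\,\cT^{4/3},\qquad p=\tfrac13b\,\cT^{4/3},\qquad b>0 .
\end{equation}
Here $0<p_\rho<1/3$, and the two components are equal at $\rho_{eq}=2b^{-3}$. We choose a Friedmann law of Cardassian type \cite{FL},
\begin{equation}\label{law}
E=2\Lambda+\rho\,(1+x)^{\nu-1},\qquad x=\rho/\rho_I,\qquad 0\le\nu<\tfrac12,
\end{equation}
with $0<\Lambda\ll\rho_{eq}\ll E_*\ll\rho_I$. Its derivatives have the required signs:
\[
E_\rho=(1+\nu x)(1+x)^{\nu-2},\qquad
\rho_IE_{\rho\rho}=-(1-\nu)(2+\nu x)(1+x)^{\nu-3}.
\]
Concavity gives $\rho E_\rho<E$, so that $\beta<\epsilon<2$ at all times. As $a$ runs from $0$ to $\infty$, the exact solution passes through the following phases.
\begin{enumerate}
\item For $\rho\gg\rho_I$, $\epsilon\to2\nu<1$. This is inflation, of de Sitter type if $\nu=0$ and of power-law type otherwise.
\item For $\rho_{eq}\ll\rho\ll\rho_I$, $\epsilon\simeq2$. This is the radiation phase.
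\item For $\Lambda\ll\rho\ll\rho_{eq}$, $\epsilon\simeq3/2$. This is the matter phase.
\item For $\rho\ll\Lambda$, $\epsilon\to0$ and $3H^2\to\Lambda$. This is the dark energy phase.
\end{enumerate}
For $\rho\ll E_*$ we have $F=1+O(E/E_*)$ and $E=2\Lambda+\rho+O(\rho^2/\rho_I)$. Inserting these and the bound on $Z$ in (\ref{model}) gives the last part of the following statement.

\begin{result}
With the variational equations, the elementary Lagrangian (\ref{Fs})--(\ref{law}) has an exact solution that joins the four phases above. It is stable for $0<a<\infty$, with $c_s^2=p_\rho$ and $m^2>0$. The anisotropy $\Sigma$ decays faster than $a^{-1}$ at all times, and faster than $a^{-2}$ whenever the expansion accelerates. At low density,
\[
f=T-2\Lambda+O\big((|T|+E)^2/E_*\big).
\]
\end{result}

The primordial tilt can also be computed. Let $0<\nu<1/4$ and consider modes that leave the sound horizon deep in the first phase. In that limit $\epsilon=2\nu$, $\beta=2\nu(1-s_0)$ and $c_s^2=1/3$ are constant. By (\ref{system}), the curvature perturbation $\mathcal{R}=Hv=A/\beta$ then obeys
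\[
\mathcal{R}''+(3-\beta)\mathcal{R}'+\left[\tfrac13\kappa^2+\beta(4-2\beta)\right]\mathcal{R}=0 .
\]
The mass term is the analogue of the one found in \cite{GO} for $f(T,\phi)$ gravity. By (\ref{ham}), the canonical variable is $z\mathcal{R}$ with $z^2=4a^2F\beta/c_s^2$. In conformal time $\eta$, the Bunch--Davies solution is
\[
z\mathcal{R}=\tfrac12\sqrt{-\pi\eta}\;H^{(1)}_\mu(-c_sk\eta),\qquad
\mu=\frac{\sqrt{9-22\beta+9\beta^2}}{2(1-\epsilon)} .
\]
Outside the horizon $k^3|\mathcal{R}|^2\propto k^{3-2\mu}$, and the evolution there does not depend on $k$. Therefore
\begin{equation}
n_s=4-\frac{\sqrt{9-22\beta+9\beta^2}}{1-\epsilon}\simeq1-3\epsilon+\frac{11}{3}\beta .
\end{equation}
For instance, $\nu=0.006$ and $s_0=0.9$ give $n_s\simeq0.968$, within the Planck range $0.9649\pm0.0042$ \cite{Planck}.

\section{Conclusion}

Using the trace as a clock, we have found all the $f(T,\cT)$ Lagrangians that reproduce a given expansion with conserved matter. The phase-by-phase approximations of \cite{Nassur} are thereby replaced by the single exact formula (\ref{general}). The background leaves $f_{TT}$ free, and this freedom controls the speed of sound.

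What can be achieved then depends on the field equations. The standard ones can stabilise any history that ends in acceleration, but they always obey the bound (\ref{nogo}). The variational ones obey it for separable Lagrangians. With non-separable Lagrangians they stabilise every expanding history while damping its anisotropy. The model (\ref{model}) does so from inflation to dark energy and recovers General Relativity at low density.

These results have two limits. First, stability is meant at linear order. The additional Lorentz modes of modified teleparallel gravity do not propagate at that order, and the associated strong coupling question \cite{IO,BJ} is not addressed here. Our value of $n_s$ assumes that the linear theory applies. Second, the matter is a single fluid, as in \cite{Nassur}. An independent radiation component conserved throughout inflation would bring back the argument of Section 4, so such species must be produced later. Their production, the tensor-to-scalar ratio and a fit to the data remain to be studied.

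\begin{thebibliography}{99}
\bibitem{FF} R. Ferraro and F. Fiorini, Phys. Rev. D {\bf 75}, 084031 (2007).
\bibitem{HA} J. de Haro and J. Amor\'os, arXiv:1211.5336.
\bibitem{Awad} A. Awad, W. El Hanafy, G. G. L. Nashed and E. N. Saridakis, arXiv:1710.10194.
\bibitem{Harko} T. Harko, F. S. N. Lobo, G. Otalora and E. N. Saridakis, arXiv:1405.0519.
\bibitem{Nassur} S. B. Nassur, M. J. S. Houndjo, A. V. Kpadonou, M. E. Rodrigues and J. Tossa, \emph{From the early to the late time universe within $f(T,\cT)$ gravity}, arXiv preprint (June 2015).
\bibitem{NO} S. Nojiri and S. D. Odintsov, Phys. Rev. D {\bf 74}, 086005 (2006).
\bibitem{MM} D. Momeni and R. Myrzakulov, arXiv:1405.5863.
\bibitem{Junior} E. L. B. Junior, M. E. Rodrigues, I. G. Salako and M. J. S. Houndjo, arXiv:1501.00621.
\bibitem{Ghorui} T. Ghorui, P. Rudra and F. Rahaman, arXiv:2309.06376.
\bibitem{SG} D. S\'aez-G\'omez, C. S. Carvalho, F. S. N. Lobo and I. Tereno, arXiv:1603.09670.
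\bibitem{FS} G. Farrugia and J. Levi Said, arXiv:1612.00974.
\bibitem{Crem} P. Creminelli, M. A. Luty, A. Nicolis and L. Senatore, JHEP {\bf 12}, 080 (2006).
\bibitem{MN} J. Matsumoto and S. Nojiri, Phys. Lett. B {\bf 687}, 236 (2010).
\bibitem{IO} K. Izumi and Y. C. Ong, arXiv:1212.5774.
\bibitem{GK} A. Golovnev and T. Koivisto, JCAP {\bf 11}, 012 (2018).
\bibitem{GO} M. Gonzalez-Espinoza and G. Otalora, arXiv:2005.03753.
\bibitem{HHS} Z. Haghani, T. Harko and S. Shahidi, arXiv:2301.12133.
\bibitem{Boehmer} C. G. Boehmer, E. Jensko and E. Al-Nasrallah, arXiv:2605.16220; D. Batic, C. G. Boehmer and D. Dutykh, arXiv:2605.14479; and references therein.
\bibitem{Brown} J. D. Brown, Class. Quantum Grav. {\bf 10}, 1579 (1993).
\bibitem{FL} K. Freese and M. Lewis, Phys. Lett. B {\bf 540}, 1 (2002).
\bibitem{Planck} Planck Collaboration, Astron. Astrophys. {\bf 641}, A10 (2020).
\bibitem{BJ} J. Beltr\'an Jim\'enez, A. Golovnev, T. Koivisto and H. Veerm\"ae, Phys. Rev. D {\bf 103}, 024054 (2021).
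\end{thebibliography}

\end{document}
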